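\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{exmp}{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\RM}{\mathbb{RM}^{(r)}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Exponents of cliques in random ordered matchings]{Cliques in random ordered hyper-matchings: entropy, transcendence and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint $r$-subsets of a linearly ordered set interlace in one of finitely many ways, called $r$-patterns. For a set $\cP$ of patterns, a $\cP$-clique is a matching in which only patterns from $\cP$ occur. Dudek, Grytczuk, Przyby{\l}o and Ruci\'nski asked for the order of magnitude of the largest $\cP$-clique in a random ordered $r$-matching with $n$ edges, for every $\cP$. In the cases they solved it is a power of $n$ with exponent $1/m$ or $1-1/m$.

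We show that their problem has no algorithmic solution: it is undecidable whether the largest $\cP$-clique has size $n^{1/m+o(1)}$. We also show that the exponent can be transcendental, and that it can equal $1/(m+\alpha)$ for every real algebraic $\alpha$ and all large integers $m$. On the positive side, we determine the exponent for all sets of patterns specified by overlaps of groups of vertices. It is given by a minimization over limits of Shannon entropy functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth rates of the largest sub-matchings with prescribed patterns in random ordered matchings. We begin with the definitions and with what is known.

\subsection{Matchings and patterns}
An \emph{ordered $r$-matching of size $n$} is a partition of a linearly ordered set of $rn$ vertices into $n$ edges of size $r$. A matching of size two, taken up to order-isomorphism, is an \emph{$r$-pattern}. We write it as a word, with $A$ for the vertices of one edge and $B$ for those of the other. Thus the $2$-patterns are $AABB$, $ABAB$ and $ABBA$. A pattern is \emph{collectable} if it is a concatenation of blocks of the form $A^tB^t$ or $B^tA^t$, and \emph{$r$-partite} if every block has $t=1$.

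For a set $\cP$ of $r$-patterns, a \emph{$\cP$-clique} is a matching in which every two edges form a member of $\cP$. Let $\RM$ be a uniformly random $r$-matching on $[rn]$, and let $z_\cP=z_\cP(\RM)$ be the size of its largest $\cP$-clique. An event holds \emph{a.a.s.} if its probability tends to one as $n\to\infty$, with $r$ and $\cP$ fixed. We write $\log$ for the binary logarithm.

\subsection{Cliques in random matchings}
Estimating $z_\cP$ is the matching analogue of Ulam's problem on increasing subsequences. Single $2$-patterns were treated by Justicz, Scheinerman and Winkler \cite{JSW} and by Baik and Rains \cite{BR}. Dudek, Grytczuk and Ruci\'nski \cite{DGR} proved that a.a.s.\ $z_{\{P\}}=\Theta(n^{1/r})$ for every collectable $P$. Anastos, Jin, Kwan and Sudakov \cite{AJKS} showed that $z_{\{P\}}/n^{1/r}$ converges in probability. Dudek, Grytczuk, Przyby{\l}o and Ruci\'nski \cite{DGPR} then posed the general question.

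\medskip
\noindent\textbf{Problem.} \emph{Given $r$ and a set $\cP$ of $r$-patterns, find the order of magnitude of $z_\cP(\RM)$.}
\medskip

They solved it for all pairs of patterns and for several infinite families. For example, the answer is $n^{1/(r-t)}$ for certain sets of $2^t$ patterns, which they call cubes, and $n^{1-1/r}$ for the set of all $r$-partite patterns but one. All their answers belong to the list
\begin{equation}\label{list}
\{n^{1/m},\ n^{1-1/m}:\ m=1,\dots,r\},
\end{equation}
and they asked which other functions can occur.

We work on the logarithmic scale. We say that $\cP$ has \emph{exponent} $\gamma(\cP)$ if $\log z_\cP/\log n$ converges to $\gamma(\cP)$ in probability.

\subsection{Entropy functions}
Finitely valued random variables $Y_1,\dots,Y_s$ define the \emph{entropy function} $S\mapsto H(Y_S)$ on subsets of $[s]$, where $Y_S=(Y_i)_{i\in S}$. Let $\overline\Gamma_s$ be the closure of the set of these functions. It is a convex cone \cite{ZY}, and its members are called \emph{almost entropic}. A \emph{flat} of $h\in\overline\Gamma_s$ is a set $F\subseteq[s]$ with $h(F\cup\{i\})>h(F)$ for all $i\notin F$. In particular, $[s]$ is always a flat. We abbreviate $h(\{i\})$ to $h(i)$.

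A matroid is almost entropic if its rank function is. We will use the following theorem of Yashfe.

\begin{thm}[\cite{Ya}]\label{yashfe}
No algorithm decides whether a given finite matroid is almost entropic.
\end{thm}

Entropy functions are known to govern some deterministic extremal problems. Gogacz and Toru\'nczyk \cite{GT} used them for relations with functional dependencies, and Kupavskii and Terekhov \cite{KT} relate almost entropic matroids to set systems with prescribed intersection sizes.

\section{New results}

\subsection{Overlap sets}
Throughout, $\lambda=(\lambda_1,\dots,\lambda_s)$ is a composition of $r$ with all parts at least $2$. The first $\lambda_1$ vertices of an edge form its first \emph{group}, the next $\lambda_2$ its second group, and so on. A pattern is \emph{$\lambda$-split} if it has the form $W_1\cdots W_s$, where $W_i$ has $\lambda_i$ letters of each kind. It \emph{overlaps at $i$} if $W_i$ is neither $A^{\lambda_i}B^{\lambda_i}$ nor $B^{\lambda_i}A^{\lambda_i}$.

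\begin{dfn}
Let $\cF$ be a nonempty family of proper subsets of $[s]$. The \emph{overlap set} $\cP(\lambda,\cF)$ consists of all $\lambda$-split patterns for which the set of indices at which they overlap belongs to $\cF$.
\end{dfn}

For instance, $AABB|ABBA|BBAA$ is $(2,2,2)$-split and overlaps at $2$ only. Our first result gives the exponent of every overlap set.

\begin{thm}\label{formula}
The overlap set $\cP(\lambda,\cF)$ has exponent $1/\tau$, where
\[
\tau=\min\Big\{1+\sum_{i=1}^s\lambda_ih(i)-h([s])\Big\}
\]
and the minimum is over all $h\in\overline\Gamma_s$ such that every flat $F$ of $h$ with $h(F)<1$ belongs to $\cF$.
\end{thm}

We call such functions $h$ \emph{feasible}. The minimum is attained. Indeed, for $F\in\cF$, the function equal to $0$ on the subsets of $F$ and to $1$ elsewhere is feasible. The feasible set is closed, because a flat of $h$ is a flat of all nearby functions. Finally, the objective is at least $1+\sum_ih(i)$.

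\begin{exmp}
If $\cF$ is closed under taking subsets, feasibility means that $h(S)\ge1$ for all $S\notin\cF$. Replacing $h(S)$ by $\sum_{i\in S}h(i)$ preserves feasibility and does not increase the objective. So in this case $\tau$ is the value of a linear program:
\[
\tau=1+\min\Big\{\sum_i(\lambda_i-1)x_i:\ x_i\ge0,\ \sum_{i\in S}x_i\ge1\text{ for all }S\notin\cF\Big\}.
\]
For $\cF=\{\emptyset\}$ we get $\tau=r-s+1$, in agreement with the result on cubes in \cite{DGPR}. For $\lambda=(2,\dots,2)$ and $\cF=\{S:|S|<d\}$, where $1\le d\le s$, the exponent is $d/(s+d)$. Hence every rational in $(0,1/2]$ is an exponent. The case $d=s$ matches the exponent $1/2$ for packing random boxes \cite{CLSW}.
\end{exmp}

\subsection{Undecidability}
For general $\cF$ there is no such effective simplification. The next theorem, our main result, shows that the Problem has no algorithmic solution, even if factors $n^{o(1)}$ are ignored.

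\begin{thm}\label{undec}
There is no algorithm which, given $r$, a set $\cP$ of $r$-patterns and a positive integer $m$, decides whether $\cP$ has exponent $1/m$. This remains true if $\cP$ is promised to be an overlap set with exponent at most $1/m$.
\end{thm}

\subsection{Irrational exponents}
Once the order of non-overlapping groups is also prescribed, we can produce exponents far outside \eqref{list}.

\begin{thm}\label{spectrum}
Let $\alpha$ be a real algebraic number, or let $\alpha=\log_uv$ for integers $u,v\ge2$. For every sufficiently large integer $m$ there are $r$ and a set $\cP$ of $r$-patterns with
\[
\gamma(\cP)=\frac1{m+\alpha}.
\]
\end{thm}

Thus every real number field is generated by an exponent. By the Gelfond--Schneider theorem, $\alpha=\log_32$ gives transcendental exponents. The proofs of Theorems~\ref{formula} and~\ref{spectrum} do not use Theorem~\ref{yashfe}.

All cliques that we construct contain only collectable patterns. So the exponents above do not change if the non-collectable patterns are removed from $\cP$.

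\subsection{Organization}
Section~\ref{codes} introduces a deterministic problem about codes and states a theorem transferring it to random matchings. That theorem is proved in Section~\ref{prob}. Section~\ref{comb} contains the proofs of Theorems~\ref{formula} and~\ref{undec}, and Section~\ref{irr} that of Theorem~\ref{spectrum}. The last section lists open problems.

\section{Signs and codes}\label{codes}

The \emph{sign vector} of a $\lambda$-split pattern $W_1\cdots W_s$ has $i$-th entry $+$ if $W_i=A^{\lambda_i}B^{\lambda_i}$, $-$ if $W_i=B^{\lambda_i}A^{\lambda_i}$, and $0$ otherwise. A \emph{rule} is a set $\cV$ of nonzero vectors in $\{-,0,+\}^s$ with $\cV=-\cV$. Let $\cP(\lambda,\cV)$ be the set of $\lambda$-split patterns with sign vector in $\cV$. The overlap set $\cP(\lambda,\cF)$ arises from the rule $\cV_\cF$ consisting of all vectors whose set of zeros is in $\cF$.

Vectors $x,y\in\mathbb R^s$ \emph{conflict} if $\sgn(y-x)\notin\cV$. Every vector conflicts with itself. A \emph{$\cV$-code} is a finite set $K\subset\mathbb R^s$ in which no two distinct vectors conflict. Its \emph{cost} is $\prod_i|K_i|^{\lambda_i}$, where $K_i$ is the projection of $K$ to the $i$-th coordinate. Replacing entries by their ranks, we may always assume that $K_i=\{1,\dots,|K_i|\}$.

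Let $\cost(k)$ be the least cost of a $\cV$-code of size $k$. This is a nondecreasing function of $k$. We say that $(\lambda,\cV)$ has \emph{rate} $\kappa$ if $\cost(k)=k^{\kappa+o(1)}$. Since all $\lambda_i\ge2$, a rate is at least $2$.

For an integer $R\ge2$ put $\lambda^*=(\lambda_1,\dots,\lambda_s,R,R)$ and
\[
\cV^*=\big\{(v,a,b)\in(\cV\cup\{0\})\times\{-,0,+\}^2:\ \text{at most one of $v,a,b$ is zero}\big\}.
\]

\begin{thm}\label{transfer}
If $(\lambda,\cV)$ has rate $\kappa$ and $R\ge(\kappa+1)/2$, then $\cP(\lambda^*,\cV^*)$ has exponent
\[
\frac1{R+(\kappa-1)/2}.
\]
\end{thm}

The two extra groups make an optimal clique of size $k$ project onto a $\cV$-code of size only about $\sqrt k$. There are few such codes, so the answer depends on their cost and not on their number.

\section{Probabilistic tools}\label{prob}

We generate $\RM$ from $n$ independent edges, each consisting of $r$ independent uniform points of $[0,1)$. By symmetry, the order type of these edges is uniformly distributed (cf.\ \cite{JSW}). For a vector $q=(q_1,\dots,q_s)$ of positive integers, write
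\[
\Omega_q=[q_1]\times\dots\times[q_s]\qquad\text{and}\qquad Q=\prod_iq_i^{\lambda_i}.
\]
In the next two lemmas $\cP=\cP(\lambda,\cV)$.

\subsection{From vectors to cliques}

\begin{lemma}\label{lower}
Let $q$, $\beta$ and $D\subseteq\Omega_q$ depend on $n$. Suppose that every vector of $D$ conflicts with at most $\beta|D|$ vectors of $D$, and that $m=\min\{n|D|/Q,\,1/\beta\}\ge\log^2n$. Then a.a.s.\ $z_\cP\ge m/(2\log n)$.
\end{lemma}

\begin{proof}
Divide $[0,1)$ into $s$ equal zones, the $i$-th zone into $q_i$ equal cells, and each of these cells into $\lambda_i$ equal slots. An edge has \emph{type} $x\in\Omega_q$ if, for every $i$, it has one vertex in each slot of cell $x_i$ of zone $i$. This has probability $r!\prod_i(s\lambda_iq_i)^{-\lambda_i}=\Theta(1/Q)$, the same for all $x$. Edges of types $x$ and $y$ form a collectable $\lambda$-split pattern with sign vector $\pm\sgn(y-x)$.

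The number of edges with type in $D$ is binomial with mean $\Omega(m)$, so a.a.s.\ it is at least $m'=\lceil m/\log n\rceil$. Given this, the types of the first $m'$ such edges are independent and uniform in $D$. The expected number of conflicting pairs among them is at most $\beta m'^2=o(m')$. By Markov's inequality, deleting one edge from each such pair a.a.s.\ leaves a $\cP$-clique of size at least $m'/2$.
\end{proof}

\subsection{From cliques to vectors}
For each group of an edge, take the smallest dyadic interval containing it. If for the $i$-th group this is $[(x_i-1)/q_i,x_i/q_i)$, we say that the edge has \emph{resolution} $q$ and \emph{address} $x\in\Omega_q$. Call $q$ \emph{admissible} if all $q_i$ are powers of two not exceeding $n^3$.

\begin{lemma}\label{upper}
There is a constant $C=C(\lambda)$ for which the following holds. Fix, for every $n$, every admissible $q$ and every $T\subseteq\Omega_q$, a set $D_q(T)\subseteq\Omega_q$. Then a.a.s.:
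\begin{enumerate}
\item[(a)] for some admissible $q$ there is a $\cV$-code of size at least $z_\cP/(4\log n)^s$ consisting of addresses of edges of resolution $q$;
\item[(b)] for all admissible $q$ and all $T$, the number of edges of resolution $q$ with address in $D_q(T)$ is at most
\[
C\big(n|D_q(T)|/Q+(|T|+1)\log n\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A.a.s.\ no two vertices are within distance $n^{-3}$, and then all resolutions are admissible. So a largest $\cP$-clique has at least $z_\cP/(4\log n)^s$ edges of the same resolution. Take two of them, with addresses $x$ and $y$. If $x_i\ne y_i$, their $i$-th groups lie in disjoint intervals. If $x_i=y_i$, both groups meet both halves of the same interval, so the pattern overlaps at $i$. Hence its sign vector is $\pm\sgn(y-x)$. As $0\notin\cV$, the addresses are distinct and form a code. This proves (a).

An edge has resolution $q$ and a given address with probability at most $r!/Q$. So the count $N$ in (b) is binomial with mean $\mu\le r!\,n|D_q(T)|/Q$. From $\mathbb E\,2^N\le e^\mu$ we get
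\[
\Pr\big(N\ge2\mu+(3s+1)(|T|+1)\log n\big)\le n^{-(3s+1)(|T|+1)}.
\]
There are at most $(4\log n)^s$ resolutions and at most $n^{3sj}$ sets $T$ of size $j$, so the union bound gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Put $\tau=R+(\kappa-1)/2$ and $\cP=\cP(\lambda^*,\cV^*)$.

For the lower bound, let $j=\lfloor n^{1/(2\tau)}\rfloor$ and take a $\cV$-code $K$ of size $j$ and cost $j^{\kappa+o(1)}$. Let $D=K\times[j]\times[j]$. Each of its $j^3$ vectors conflicts with at most $3j$ of them, and
\[
n|D|/Q=nj^{3-\kappa-2R-o(1)}=j^{2-o(1)}.
\]
By Lemma~\ref{lower}, a.a.s.\ $z_\cP\ge j^{2-o(1)}=n^{1/\tau-o(1)}$.

For the upper bound, let $K$ be the $\cV^*$-code from Lemma~\ref{upper}(a), of size $k$ and resolution $(q_1,\dots,q_s,a,b)$. We must show that $n\ge k^\tau n^{-o(1)}$, and may assume that $k\ge\log^2n$. The projection $K'$ of $K$ to the first $s$ coordinates is a $\cV$-code. With $k'=|K'|$ and $Q'=\prod_{i\le s}q_i^{\lambda_i}$, we therefore have $Q'\ge k'^{\kappa}n^{-o(1)}$. The definition of $\cV^*$ gives $k\le\min\{ab,k'a,k'b\}$, so
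\begin{equation}\label{ab}
ab\ge\max\{k,\ k^2/k'^2\}.
\end{equation}

\textbf{Case 1: $k'\le k/\log^2n$.} Apply Lemma~\ref{upper}(b), letting $D_q(T)$ consist of all vectors that agree with some member of $T$ in the first $s$ coordinates. For a suitable $T$ of size $k'$ this set is $K'\times[a]\times[b]\supseteq K$. The term $(k'+1)\log n$ is $o(k)$, and so
\[
n\ge n^{-o(1)}\,k\,k'^{\kappa-1}(ab)^{R-1}.
\]
If $k'\ge\sqrt k$, use the first bound in \eqref{ab}. Otherwise use the second, together with $\kappa-1\le2(R-1)$. Either way, $n\ge k^\tau n^{-o(1)}$.

\textbf{Case 2: $k'>k/\log^2n$.} Apply Lemma~\ref{upper}(b) with $T=\emptyset$ and $D_q(\emptyset)=\Omega_q$. Since $\prod_{i\le s}q_i\le\sqrt{Q'}$, we obtain
\[
n\ge n^{-o(1)}\,k\sqrt{Q'}\,(ab)^{R-1}\ge k^{R+\kappa/2}n^{-o(1)}\ge k^\tau n^{-o(1)}.\qedhere
\]
\end{proof}

\section{Combinatorial tools}\label{comb}

In this section we prove Theorems~\ref{formula} and~\ref{undec}. The \emph{agreement set} of vectors $x,y$ is $\{i:x_i=y_i\}$. Under the rule $\cV_\cF$, two vectors conflict exactly when their agreement set is not in $\cF$.

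\subsection{Containers and the upper bound in Theorem~\ref{formula}}
The next lemma is the argument of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{container}
Given $q$ and $0<\beta<1$, one can assign a set $D_q(T)\subseteq\Omega_q$ to each $T\subseteq\Omega_q$ so that the following holds. For every code $K\subseteq\Omega_q$ there is a set $T$ of size at most $1+\beta^{-1}\ln|\Omega_q|$ such that $K\subseteq T\cup D_q(T)$, and every vector of $D=D_q(T)$ conflicts with fewer than $\beta|D|$ vectors of $D$.
\end{lemma}

\begin{proof}
Start with $D=\Omega_q$ and $T=\emptyset$. While some vector of $D$ conflicts with at least $\beta|D|$ vectors of $D$, take the lexicographically first such vector $x$. If $x\notin K$, delete it from $D$. If $x\in K$, add it to $T$ and delete from $D$ all vectors conflicting with it.

The inclusion $K\subseteq T\cup D$ is preserved, and each addition to $T$ multiplies $|D|$ by at most $1-\beta$. Running the procedure with the final $T$ in place of $K$ gives the same steps, so the final $D$ depends only on $T$.
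\end{proof}

We now extract an entropy function from a container. The pigeonholing is in the spirit of F\"uredi's homogeneous subfamily lemma \cite{Fu}.

\begin{proof}[Proof of Theorem~\ref{formula}, upper bound]
Suppose that for some $\eps>0$ and infinitely many $n$, the probability that $z_\cP\ge n^{1/\tau+2\eps}$ is bounded away from zero. Put $k=n^{1/\tau+\eps}$ and $\beta=(\log^3n)/k$, and apply Lemma~\ref{upper} to the sets from Lemma~\ref{container}. We get a code of addresses of size at least $k$, whose set $T$ has size $O(k/\log^2n)$. By Lemma~\ref{upper}(b), the container $D=D_q(T)$ satisfies
\begin{equation}\label{big}
n|D|/Q=\Omega(k).
\end{equation}

For $x\in D$ and $S\subseteq[s]$, let $d_S(x)$ be the number of vectors of $D$ that agree with $x$ on $S$. By the pigeonhole principle there are powers of two $d_S$ and a set $D'\subseteq D$ of size $|D|n^{-o(1)}$ such that $d_S\le d_S(x)<2d_S$ for all $x\in D'$ and all $S$.

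Let $Y$ be uniform in $D'$. Then $Y_S$ takes at most $|D|/d_S$ values, each with probability at most $2d_S/|D'|$. Therefore
\[
H(Y_S)=\log(|D|/d_S)-o(\log n).
\]
Along a subsequence, $H(Y_S)/\log k$ converges for all $S$, and the limit $h$ is in $\overline\Gamma_s$.

Let $F\notin\cF$ be a flat of $h$ and fix $x\in D'$. We have $d_{F\cup\{i\}}=o(d_F)$ for all $i\notin F$. So at least $d_F/2$ vectors of $D$ have agreement set exactly $F$ with $x$. They all conflict with $x$, whence $d_F\le2\beta|D|$ and $h(F)\ge1$. Thus $h$ is feasible.

Finally, $q_i\ge k^{h(i)-o(1)}$ and $|D|=k^{h([s])+o(1)}$. Now \eqref{big} gives $n\ge k^{\tau-o(1)}$, contrary to the choice of $k$.
\end{proof}

\subsection{Typical sequences and the lower bound in Theorem~\ref{formula}}
The passage from entropy back to sets of vectors follows standard lines; compare \cite{GT}.

\begin{lemma}\label{realize}
Let $h\in\overline\Gamma_s$. For $k\to\infty$ there are sets $D\subset\mathbb R^s$ such that:
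\begin{enumerate}
\item[(a)] $|D|\ge k^{h([s])-o(1)}$, and $|D_i|\le k^{h(i)+o(1)}$ for all $i$;
\item[(b)] for every $S$, at most $k^{h([s])-h(S)+o(1)}$ vectors of $D$ agree with a given one on $S$;
\item[(c)] the agreement set of any two vectors of $D$ is a flat of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$ and random variables with $|H(Y_S)-h(S)|\le\eps$ for all $S$. Let $Z_i$ be the sequence of values of $Y_i$ in $\lceil\log k\rceil$ independent copies of $Y$, encoded as a real number. Let $D$ be the set of outcomes $x$ of $Z$ such that
\[
k^{-h(S)-2\eps}\le\Pr(Z_S=x_S)\le k^{-h(S)+2\eps}\qquad\text{for all }S.
\]
By the law of large numbers, $\Pr(Z\in D)\to1$. Hence $|D|\ge\frac12k^{h([s])-2\eps}$ and $|D_i|\le k^{h(i)+2\eps}$. Moreover, for $S\subseteq S'$, the vectors of $D$ with a given restriction to $S$ have at most $k^{h(S')-h(S)+4\eps}$ different restrictions to $S'$.

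Go through the pairs $(S,i)$ with $h(S\cup\{i\})=h(S)$. For each pair, and in each class of vectors agreeing on $S$, keep only the vectors with one most frequent value of the $i$-th entry. Each pair reduces $|D|$ by a factor of at most $k^{4\eps}$, and at the end (c) holds. Letting $\eps\to0$ slowly gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}, lower bound]
Apply Lemma~\ref{realize} to a minimizer $h$, with $k=n^{1/\tau}$, and put $q_i=|D_i|$. The agreement set of a conflicting pair is a flat outside $\cF$, and $h$ is at least $1$ on such flats. So each vector conflicts with at most $k^{-1+o(1)}|D|$ vectors of $D$. Also $n|D|/Q\ge nk^{1-\tau-o(1)}=k^{1-o(1)}$. By Lemma~\ref{lower}, a.a.s.\ $z_\cP\ge k^{1-o(1)}$.
\end{proof}

\subsection{Matroids and proof of Theorem~\ref{undec}}
Let $M$ be a connected matroid of rank $d$ on $[s]$, where $s\ge2$. Thus any two elements lie in a common circuit, and there are no loops. List all bases as $B_1,\dots,B_b$, repeating one if necessary so that $b$ is odd. Let $\cF$ be the family of proper flats of $M$, and put
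\[
\lambda_i=3\,|\{j:i\in B_j\}|,\qquad r=\sum_i\lambda_i=3bd.
\]

\begin{lemma}\label{matroid}
The pair $(\lambda,\cV_\cF)$ has a rate $\kappa$, and $3b\le\kappa\le r$. Moreover, $\kappa=3b$ if and only if $M$ is almost entropic.
\end{lemma}

\begin{proof}
Flats are closed under intersection, so the coordinatewise product of two codes is a code. Hence $\cost(kk')\le\cost(k)\cost(k')$. Together with monotonicity, this implies that $\log\cost(k)/\log k$ converges.

The vectors $(j,\dots,j)$, $j\in[k]$, form a code, so $\kappa\le r$. No proper flat contains a basis, so every code satisfies $|K|\le\prod_{i\in B_j}|K_i|$ for all $j$. Multiplying these inequalities gives $\kappa\ge3b$.

If $M$ is almost entropic, apply Lemma~\ref{realize} to its rank function. This yields codes of size $k^{d-o(1)}$ and cost at most $k^{r+o(1)}$, so $\kappa=3b$.

Conversely, suppose that $\kappa=3b$. Let $Y$ be uniform in a cheapest code of size $k$, and let $h\in\overline\Gamma_s$ be a subsequential limit of $H(Y_S)/\log k$. Vectors of the code that agree on $S$ agree on its closure in $M$, so $h$ takes the same value on both sets. In particular,
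\[
\sum_{i\in B_j}h(i)\ge h(B_j)=1\qquad\text{for all }j.
\]
Since $\sum_i\lambda_ih(i)\le3b$, equality holds for every basis. By subadditivity, $h$ is then additive on every independent set.

Given distinct elements $i,i'$, take a circuit containing both, delete $i'$, and extend to a basis. Exchanging $i$ for $i'$ gives another basis, so $h(i)=h(i')$. Thus all $h(i)$ equal $1/d$. It follows that $dh$ is the rank function of $M$, which is therefore almost entropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
Given $M$ as above, apply Theorem~\ref{transfer} with $R=r$. Membership in $\cV_\cF^*$ depends only on the set of zeros, so $\cP=\cP(\lambda^*,\cV_\cF^*)$ is an overlap set of $3r$-patterns. Both $\cP$ and the integer $m=r+(3b-1)/2$ can be computed from $M$. By Lemma~\ref{matroid}, $\gamma(\cP)\le1/m$, with equality exactly when $M$ is almost entropic.

A matroid is almost entropic if and only if all its connected components are. Indeed, restrictions of almost entropic functions are almost entropic, and independent families of random variables realize direct sums. One-element components are always almost entropic. So an algorithm for the question in Theorem~\ref{undec} would contradict Theorem~\ref{yashfe}.
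\end{proof}

\section{Irrational exponents}\label{irr}

Here the order of the entries of a code becomes essential. Revealing an entry bit by bit, and recording how much has been learned about another entry, produces a monotone function. We will show that rules can impose functional equations on such functions.

\subsection{Preparations}
A \emph{profile} $U$ consists of a \emph{length} $|U|\ge0$ and a nondecreasing $1$-Lipschitz function on $[0,\infty)$, also denoted by $U$, which vanishes at $0$ and is constant on $[|U|,\infty)$. Its \emph{height} is $\hgt U=U(|U|)$. The \emph{concatenation} $UV$ has length $|U|+|V|$ and is given by
\[
UV(t)=U(t)+V(\max\{t-|U|,0\}).
\]

A \emph{system} has finitely many unknown profiles, including two distinguished ones, $E$ and $X$. It consists of condition (N) below and finitely many conditions of types (L) and (P):
\begin{enumerate}
\item[(N)] $|E|=1$;
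\item[(L)] a homogeneous linear equation with integer coefficients in the lengths and heights of the unknowns;
\item[(P)] $P_1+\dots+P_a\le S_1+\dots+S_d$, where $a,d\ge1$ and each term is a concatenation of one or more unknowns.
\end{enumerate}
Condition (P) means that all its terms have the same length and that the inequality holds pointwise. An equation between sums of profiles stands for two such conditions.

A \emph{$\delta$-solution} satisfies all these numerical equations and inequalities up to an additive error $\delta$. A number $\alpha$ is \emph{definable} if some system has an exact solution and, for all sufficiently small $\delta\ge0$, every $\delta$-solution satisfies $|X|=\alpha+O(\delta)$.

In the next proof, the use of commuting concatenations to express multiplication is a continuous version of an idea from word equations \cite{BS}. The second system is modelled on Boshernitzan's piecewise linear circle maps, whose rotation numbers are ratios of logarithms \cite{Bo}.

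\begin{lemma}\label{definable}
Every algebraic $\alpha\in(0,1]$ is definable, and so is $\log_uv$ for all integers $u,v\ge2$.
\end{lemma}

\begin{proof}
We represent nonnegative numbers by lengths of unknowns. By (N) and (L), we may impose any affine equation with rational coefficients on lengths and heights.

To impose $z=xy$, take new unknowns $U,V$ with
\[
UV=VU,\qquad|U|=1,\quad\hgt U=x,\quad|V|=y,\quad\hgt V=z.
\]
If $x\le1$ and $z=xy$, two profiles of constant slope $x$ satisfy these conditions. Conversely, any two profiles satisfy
\[
\int_0^{|U|+|V|}\big(UV(t)-VU(t)\big)\,dt=|V|\hgt U-|U|\hgt V.
\]
So a $\delta$-solution with bounded $x,y$ has $z=xy+O(\delta)$.

Let $f$ be the minimal polynomial of $\alpha$, and choose rationals $p<\alpha<p'$ such that $f'$ has no zero in $[p,p']$. Put $x_1=|X|$ and impose $x_1=p+y$ and $x_1+y'=p'$, with new nonnegative numbers $y,y'$. Impose also $x_{i+1}=x_1x_i$ for $1\le i<\deg f$, and the affine equation obtained from $f=0$ by writing $x_i$ for the $i$-th power. There is an exact solution with $x_1=\alpha$. In a $\delta$-solution, $x_1$ is within $O(\delta)$ of $[p,p']$ and $f(x_1)=O(\delta)$. Hence $x_1=\alpha+O(\delta)$.

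For $\log_uv$, put $c=1/(u^2v)$ and consider the system
\begin{gather*}
|U_1|=|X|,\qquad|V_2|=1,\qquad\hgt U_1=(v-1)c,\qquad\hgt V_2=(u-1)c,\\
U_1V_1=V_2U_2,\qquad V_1=vV_2,\qquad U_2=uU_1,
\end{gather*}
where multiples denote repeated sums. For an exact solution, take the profile $t\mapsto c(u^t-1)$ of length $1+\log_uv$, whose slope is at most $cuv\ln u<1$. Cut it at $\log_uv$ to get $U_1,V_1$, and at $1$ to get $V_2,U_2$.

Given a $\delta$-solution, put $\theta=|U_1|$ and $\varphi=c+U_1V_1$. The conditions give
\begin{align*}
\varphi(t+\theta)&=v\varphi(t)+O(\delta)\qquad(0\le t\le1),\\
\varphi(t+1)&=u\varphi(t)+O(\delta)\qquad(0\le t\le\theta).
\end{align*}
On the other hand,
\[
\int_0^1\ln\frac{\varphi(t+\theta)}{\varphi(t)}\,dt=\int_0^\theta\ln\frac{\varphi(t+1)}{\varphi(t)}\,dt,
\]
as both sides equal $\big(\int_0^{1+\theta}-\int_0^1-\int_0^\theta\big)\ln\varphi$. Since $\varphi\ge c$, we get $\ln v+O(\delta)=\theta(\ln u+O(\delta))$. Thus $|X|=\log_uv+O(\delta)$.
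\end{proof}

\begin{prop}\label{compile}
If $\alpha$ is definable, then some pair $(\lambda,\cV)$ has rate $g+2\alpha$ for an odd integer $g$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
In the algebraic case we may shift $\alpha$ by an integer so that it lies in $(0,1]$. By Lemma~\ref{definable}, Proposition~\ref{compile} and Theorem~\ref{transfer}, the number $1/(R+(g-1)/2+\alpha)$ is an exponent for every large integer $R$.
\end{proof}

The rest of this section proves Proposition~\ref{compile}.

\subsection{The rule}
Fix a system defining $\alpha$. We may assume that no unknown occurs twice in a condition, and that each condition (L) equates two sums with all coefficients $1$. To arrange this, replace repeated occurrences of $U$ by new unknowns $U'$ and add the equations $U'=U$. A $\delta$-solution of the new system is an $O(\delta)$-solution of the old one. Fix also an exact solution, and an integer $L$ which is large compared with the size of the system and the lengths in this solution.

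We call the coordinates of a code \emph{columns}. For an ordered pair of vectors, a column \emph{increases}, \emph{decreases} or \emph{ties}. A list of columns increases if its first non-tied column does.

Some sets of columns will be declared \emph{keys}; the rule will forbid all columns of a key to tie. To \emph{link} two sets $J,J'$ of columns is to add a new column $G$ and the two keys $J\cup\{G\}$ and $J'\cup\{G\}$. To \emph{certify} $J$ is to link it with itself. Keys are counted with multiplicity. The columns and keys are as follows.

\begin{itemize}
\item Each unknown $U$ has two columns, $U$ and its \emph{mark} $U^\circ$. We require that $U^\circ$ ties whenever $U$ does.
\item For (N), add columns $E_1,\dots,E_L$ forming a key, and link each of them with $E$.
\item For a condition (L), link its two sides, using the column $U$ for $|U|$ and the column $U^\circ$ for $\hgt U$.
\item For a condition (P), regard each term as a list of columns, and add new columns $T,Z_0,\dots,Z_a,Y_0,\dots,Y_a$. Call $S_1,\dots,S_d,Z_0,\dots,Z_a$ the \emph{inputs}. Link every input, every $P_j$ and every $Y_j$ with $Z_0$. Certify the sets
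\begin{equation}\label{cert}
\{T\}\cup\text{all inputs},\qquad\{T\}\cup P_1\cup\dots\cup P_a,\qquad\{T,Y_0,Y_j\}\quad(1\le j\le a).
\end{equation}
\item Finally, certify individually every column that is not one of the columns $G$.
\end{itemize}

For each condition (P), and for pairs of vectors on which its column $T$ ties, we make three further requirements:
\begin{enumerate}
\item[(R1)] if all inputs increase, then $Y_0,\dots,Y_a$ all increase;
\item[(R2)] if $Y_0$ decreases and $Y_j$ increases, where $j\ge1$, then $P_j$ increases;
\item[(R3)] if all marks of the unknowns in $S_1,\dots,S_d$ tie, then so do all marks of the unknowns in $P_1,\dots,P_a$.
\end{enumerate}
Let $\cV$ consist of the sign vectors $v$ which are nonzero on every key and for which both $v$ and $-v$ meet all the requirements.

Every column lies in a key, and the number $b$ of keys is odd. The \emph{defect} of a $\cV$-code $K$ of size $k\ge2$ is
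\[
\Delta=\sum_{\text{keys }B}\Big(\sum_{e\in B}\frac{\log|K_e|}{\log k}-1\Big).
\]
Each term is nonnegative, because the entries in a key determine the vector.

\subsection{From codes to approximate solutions}

\begin{lemma}\label{sound}
There is a constant $C$ such that every $\cV$-code $K$ of size $k\ge2$ satisfies
\[
L\,\frac{\log|K_X|}{\log k}\ge\alpha-C\Big(\Delta+\frac1{\log k}\Big).
\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(1+\Delta\log k)$. Replace each entry in column $e$ by its rank, starting from zero, written as a binary string of length $\ell(e)=\lceil\log|K_e|\rceil$. Choose a uniformly random vector of $K$. The columns become random strings, and a list of columns becomes their concatenation. We write $W^t$ for the first $t$ bits of a string $W$.

A key $B$ has entropy $\log k\approx\sum_{e\in B}\ell(e)$. This has three consequences.
\begin{enumerate}
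\item[(i)] Linked sets have the same total length, up to $\approx$.
\item[(ii)] Any $t$ bits from the columns of one key have joint entropy $\approx t$.
\item[(iii)] If $f_1,\dots,f_p$ are functions of distinct columns of one key, then $H(f_1,\dots,f_p)\approx\sum_iH(f_i)$.
\end{enumerate}
Here (iii) holds for the columns themselves by (ii), and applying a function to each variable cannot increase the difference between its two sides.

To an unknown $U$ assign the profile of length $\ell(U)$ whose value at an integer $t$ is the mutual information $I(U^t;U^\circ)$, interpolated linearly. As $U^\circ$ is a function of $U$, the height is $H(U^\circ)\approx\ell(U^\circ)$. By (i), all conditions (L) and all equalities of lengths in conditions (P) hold up to $\approx$. Also $\ell(E)\approx(\log k)/L$.

Now consider a condition (P), and an integer $t$ not exceeding the length of any of its inputs, any $P_j$ or any $Y_j$. Let $\mathbf S^t$ be the tuple of $t$-bit prefixes of its $p=d+a+1$ inputs, and let $\mathbf P^t=(P_1^t,\dots,P_a^t)$. Let $\mathbf S^\circ$ and $\mathbf P^\circ$ be the tuples of marks on the two sides. Expand the mutual informations into entropies and apply (iii) to the first two sets in \eqref{cert}. This gives
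\begin{equation}\label{sums}
I(\mathbf S^t;\mathbf S^\circ\mid T)\approx\sum_iS_i(t),\qquad
I(\mathbf P^t;\mathbf P^\circ\mid T)\approx\sum_jP_j(t),
\end{equation}
where the right-hand sides are the concatenated profiles.

Fix the value of $T$ and view $(\mathbf S^t,Y_j^t)$ as a point of the grid $\{0,\dots,2^t-1\}^{p+1}$. By (R1), each line in direction $(1,\dots,1,-1)$ contains at most one possible value of this point. The grid is covered by at most $(p+1)2^{pt}$ such lines, so
\[
H(\mathbf S^t,Y_j^t\mid T)\le pt+\log(p+1).
\]
By (ii), $H(\mathbf S^t\mid T)\approx pt$. Hence $H(Y_j^t\mid\mathbf S^t,T)\approx0$ for $0\le j\le a$.

The same argument applies to $(Y_0^t,Y_j^t,P_j^t)$, using (R2), the direction $(-1,1,-1)$ and the third set in \eqref{cert}. It gives $H(P_j^t\mid Y_0^t,Y_j^t,T)\approx0$. Consequently $H(\mathbf P^t\mid\mathbf S^t,T)\approx0$.

By (R3), $\mathbf P^\circ$ is a function of $\mathbf S^\circ$ and $T$. Therefore
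\[
I(\mathbf P^t;\mathbf P^\circ\mid T)\le I(\mathbf S^t;\mathbf S^\circ\mid T)+H(\mathbf P^t\mid\mathbf S^t,T).
\]
By \eqref{sums}, the inequality in (P) holds at $t$ with error $O(1+\Delta\log k)$. It extends to all real $t\ge0$, because the profiles are $1$-Lipschitz and all the lengths involved are equal up to $\approx$.

Rescaling both axes by $L/\log k$ produces a $\delta$-solution with $\delta=O(\Delta+1/\log k)$ and $|X|=L\ell(X)/\log k$. If $\delta$ is small, the lemma follows from the definability of $\alpha$. Otherwise it is trivial for large $C$.
\end{proof}

\subsection{From solutions to codes}

\begin{lemma}\label{complete}
For $N\to\infty$ there are $\cV$-codes $K$ of size $k=N^{LN}$ with $\Delta=o(1)$ and $L\log|K_X|/\log k\to\alpha$.
\end{lemma}

\begin{proof}
The vectors of $K$ are indexed by the strings $\omega$ of $LN$ digits from $\{0,\dots,N-1\}$. We identify a string of digits $x_1x_2\cdots$ with the number $\sum_px_p(2N)^{-p}$. This preserves the lexicographic order on strings of equal length. For marks and for the columns $T$ and $G$ only ties matter, so their values may be encoded arbitrarily.

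Let $E_1,\dots,E_L$ be the consecutive blocks of $N$ digits of $\omega$. For each unknown $U$, let the column $U$ be a segment of $\omega$ with $\lceil N|U|\rceil$ digits, where lengths and profiles refer to the fixed exact solution. For each condition (P), let $w$ be the largest number of digits in one of its terms, and let $Z_0,\dots,Z_a$ be segments with $w$ digits each. As $L$ is large, the segments for the unknowns and the $Z_j$ can all be chosen disjoint.

Call the $p$-th digit of $U$ \emph{marked} if
\[
\lfloor NU(p/N)\rfloor>\lfloor NU((p-1)/N)\rfloor,
\]
and let $U^\circ$ be the string of marked digits. Then the first $p$ digits of any term $S$ include $NS(p/N)+O(1)$ marked ones.

Fix a condition (P). For every $p$, the number of marked digits at positions up to $p$ in $P_1,\dots,P_a$ exceeds the corresponding number for $S_1,\dots,S_d$ by at most a constant. Set aside that many of the earliest marked digits of the $P_j$. Match the rest, in order of position, with distinct marked digits of the $S_i$, called their \emph{partners}. If the $p$-th digit of $P_j$ is unmarked, let its partner be the $p$-th digit of $Z_j$. No partner has a later position than its digit.

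Let $T$ record the digits set aside and the difference between every other digit of $P_1,\dots,P_a$ and its partner. Put
\[
Y_0=S_1+\dots+S_d+Z_0+\dots+Z_a,\qquad Y_j=P_j+4NY_0\quad(1\le j\le a).
\]
Requirements (R2) and (R3) are immediate. For (R1), suppose that $T$ ties and all inputs increase. Let $p$ be the first position at which some input changes. That input increases by more than $\frac12(2N)^{-p}$, and hence so does $Y_0$. The first $p-1$ digits of $P_j$ are unchanged, so $P_j$ changes by less than $(2N)^{1-p}$. Thus $Y_j$ increases.

It remains to define the columns $G$. Let the \emph{size} of $T$ be $aw$, that of each $Y_j$ be $w$, and that of any other column defined so far be its number of digits. A column of size $\sigma$ takes at most $N^{\sigma+o(N)}$ values. Linked sets have the same total size up to $O(1)$.

We claim that if a linked or certified set $J$ has total size $\sigma$, then there are $\sigma-O(1)$ digits of $\omega$ that can be recovered from the columns in $J$ and the other digits. This is clear when $J$ consists of disjoint strings of digits. In the remaining cases the following digits will do:
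\begin{itemize}
\item for $\{T\}$, the digits of $P_1,\dots,P_a$, and for $\{Y_j\}$, those of $Z_0$;
\item for the first set in \eqref{cert}, the digits of the inputs and of $P_1,\dots,P_a$;
\item for the second set, the digits of $P_1,\dots,P_a$ and their partners;
\item for $\{T,Y_0,Y_j\}$, the digits of $P_1,\dots,P_a$, the partners of the digits of $P_j$, and the digits of $Z_0$.
\end{itemize}
In the last case we first find $P_j=Y_j-4NY_0$. Then $T$ gives its partners, and with them all inputs other than $Z_0$ are known. Now $T$ gives $P_1,\dots,P_a$, and $Y_0$ gives $Z_0$.

By the claim, at most $kN^{-\sigma+O(1)}$ strings $\omega$ share given values on $J$. For a link between $J$ and $J'$, join two strings if they agree on $J$ or on $J'$. Colour this graph greedily with $kN^{-\sigma+O(1)}$ colours, and let $G$ be the colour. Both $J\cup\{G\}$ and $J'\cup\{G\}$ then determine $\omega$.

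We have obtained a $\cV$-code in which $\prod_{e\in B}|K_e|\le k^{1+o(1)}$ for every key $B$. So $\Delta=o(1)$. Finally, $|K_X|=N^{\lceil N\alpha\rceil}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compile}]
Let $C$ be as in Lemma~\ref{sound}, and choose an odd integer $R_0\ge\max\{3,2C\}$. Let $\lambda_e$ be $R_0$ times the number of keys containing the column $e$, and add $2L$ to $\lambda_X$. The cost of a code $K$ of size $k$ is then $k^\rho$, where
\[
\rho=R_0(b+\Delta)+2L\,\frac{\log|K_X|}{\log k}.
\]
By Lemma~\ref{sound}, $\rho\ge R_0b+2\alpha-2C/\log k$. By Lemma~\ref{complete}, the value $R_0b+2\alpha+o(1)$ is attained when $k=N^{LN}$. The ratio of the logarithms of consecutive numbers of this form tends to $1$, and $\cost(k)$ is nondecreasing. So the rate is $R_0b+2\alpha$, and $R_0b$ is odd.
\end{proof}

\section{Open problems}

\subsection{Existence of exponents}
Every overlap set has an exponent, but we do not know whether every set of patterns does. The difficulty already appears for codes. A lexicographic product of two $\cV$-codes may contain sign vectors outside $\cV$, so the argument for the existence of the rate in Lemma~\ref{matroid} does not extend to all rules.

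\subsection{Small uniformity and partite patterns}
For each fixed $r$ there are only finitely many sets $\cP$, so it is essential in Theorem~\ref{undec} that $r$ is part of the input. The uniformities needed for Theorem~\ref{spectrum} are large, and we have not tried to reduce them. What is the least $r$ with an irrational exponent? Our constructions also rely on blocks $A^tB^t$ with $t\ge2$. Do Theorems~\ref{undec} and~\ref{spectrum} hold for sets of $r$-partite patterns?

\subsection{Approximation and lower-order factors}
Theorem~\ref{undec} rules out deciding the exact value of an exponent. It leaves open whether exponents can be computed to any prescribed accuracy. It would also be interesting to know how far $z_\cP$ can be from $n^{\gamma(\cP)}$. In particular, is the ratio always between two powers of $\log n$?

\end{document}
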